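\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\overline}

\title{Hamilton cycles in randomly perturbed graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many random edges must be added to an $n$-vertex graph with degrees between $\delta$ and $D$ to make it Hamiltonian? For all $\delta\le D$ with $\delta=o(n)$ we show that $O\bigl(n\log(D/\delta)+(n/\delta)\log(n/\delta)\bigr)$ edges suffice, which is best possible up to the constant factor. In particular, every $d$-regular graph needs only $O((n/d)\log(n/d))$ random edges, the number required just to connect a disjoint union of cliques. For graphs of minimum degree $\alpha n$, with $\alpha$ fixed, we obtain an asymptotically exact answer: no such graph needs more random edges than the complete bipartite graph. The proofs do not use the regularity lemma.
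\end{abstract}

\section{Introduction}

Two classical results describe when a graph can be expected to have a Hamilton cycle. By Dirac's theorem \cite{Dir}, minimum degree $n/2$ is enough in a graph on $n\ge3$ vertices. By P\'osa's theorem \cite{Pos}, the binomial random graph $\GG(n,p)$ is Hamiltonian asymptotically almost surely (a.a.s.) once $p\ge C\log n/n$. Throughout the paper asymptotics are as $n\to\infty$, logarithms are natural, and large quantities are treated as integers when rounding makes no difference.

Bohman, Frieze and Martin \cite{BFM} brought the two settings together by adding random edges to a fixed \emph{host} graph. They proved that if the host has minimum degree at least $\alpha n$, then $c(\alpha)n$ random edges a.a.s.\ make it Hamiltonian. Krivelevich, Kwan and Sudakov \cite{KKS} extended this to bounded-degree spanning trees. At the end of their paper they raise the possibility of an argument without the regularity lemma, which would give much better constants and would apply to hosts of sublinear degree. For Hamilton cycles, Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk \cite{HMMMP} showed that $O(n\log(1/\alpha))$ random edges suffice when $\alpha\to0$, and Ma and Yan \cite{MY} found the sharp threshold in that range. As is noted in \cite{MY}, the sharp threshold for constant $\alpha$ has remained open, except for hosts very close to Dirac's condition \cite{ER}.

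For every $\alpha$ bounded away from $1/2$, these results use at least linearly many random edges. That is unavoidable if only the minimum degree is known, because the host could be an unbalanced complete bipartite graph. This obstruction disappears for regular hosts, which have been studied under perturbation by a random 2-factor \cite{EG,DK,HLMM}, again a graph with $n$ edges. Far fewer edges are needed if we may choose them. Towards a conjecture of Magnant and Martin \cite{MM}, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} proved that the vertices of a $d$-regular graph can be covered by $O(n/d)$ disjoint paths. A similar number of random edges, however, will miss almost all the ends of any given family of paths.

Our main theorem determines the order of the threshold for all ranges of degrees.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $G$ be a graph on the vertex set $[n]$ whose degrees all lie between $\delta$ and $D$, where $1\le\delta=o(n)$. If
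\[
p\ge\frac Cn\left(\log\frac D\delta+\frac1\delta\log\frac n\delta\right)
\]
and $R\in\GG(n,p)$, then $G\cup R$ is a.a.s.\ Hamiltonian.
\end{thm}

Taking $D=n$ gives the bound of \cite{HMMMP} up to a constant factor. Taking $D=\delta=d$ shows that \emph{every $d$-regular graph with $d=o(n)$ becomes Hamiltonian after adding $O((n/d)\log(n/d))$ random edges}. This is smaller by a factor of $d$ than the bound that comes from the minimum degree.

Both terms in Theorem~\ref{thm:main} are necessary, as the following examples show (we assume the obvious divisibility conditions). If $G$ is a disjoint union of copies of $K_{\delta+1}$, then $G\cup R$ is a.a.s.\ disconnected for $p\le\log(n/\delta)/(4n\delta)$. If $G$ is a disjoint union of copies of $K_{\delta,D}$, then a Hamilton cycle uses at least $n(D-\delta)/(D+\delta)$ random edges, and it can exist only if at most $n\delta/(D+\delta)$ vertices of the larger sides are isolated in $R$. Together these two conditions force $np=\Omega(\log(D/\delta))$.

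Our second theorem gives the exact answer to the original question of Bohman, Frieze and Martin. Let $K_\alpha$ be the complete bipartite graph on $[n]$ whose smaller side has $\lceil\alpha n\rceil$ vertices.

\begin{thm}\label{thm:dense}
Fix $0<\alpha<1/2$, $c\ge0$ and $\varepsilon>0$. Suppose that $K_\alpha\cup\GG(n,c/n)$ is Hamiltonian with probability at least $\varepsilon$. Then for every graph $G$ on $[n]$ with minimum degree at least $\alpha n$, the graph $G\cup\GG(n,(c+\varepsilon)/n)$ is a.a.s.\ Hamiltonian.
\end{thm}

Thus $K_\alpha$ has a sharp threshold, and asymptotically it is the worst host. Note that $K_\alpha\cup R$ is Hamiltonian exactly when the larger side can be covered by at most $\lceil\alpha n\rceil$ disjoint paths of $R$. So the sharp threshold is the point at which a sparse random graph on $(1-\alpha)n$ vertices can first be covered by $\alpha n$ paths.

One ingredient in the proof of Theorem~\ref{thm:main} is the fractional expectation-threshold theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}. We need the dependence on $\varepsilon$ due to Bell \cite{Bel}, which builds on the work of Park and Pham \cite{PP}.

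\begin{lem}\label{lem:spread}
There is an absolute constant $K_0$ with the following property. Let $L$ be a random subset of a finite set $X$, always of size at most $\ell$, such that $\Pr(J\subseteq L)\le q^{|J|}$ for all $J\subseteq X$. Let $0<\varepsilon\le1/2$ and $1\ge p\ge K_0q\log(\ell/\varepsilon)$. Then with probability at least $1-\varepsilon$, the $p$-random subset of $X$ contains one of the possible values of $L$.
\end{lem}

The proof of Theorem~\ref{thm:main} has two cases. If the bound on $np$ is at least a constant, then $G\cup R$ is an expander and P\'osa's method applies. The harder case is when $np$ is small, so that most vertices receive no random edge at all. There we first use some random edges to compensate for the irregularity of $G$. We then take a path cover with $O(n/\delta)$ paths, and move each of its ends along a random edge to a new location. The moves rely on a weighted version of the main rotation lemma of \cite{CDGHMM}. At their new locations the ends can be given large disjoint neighbourhoods, and this provides enough independence to close the cycle with Lemma~\ref{lem:spread}.

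\section{Proof of Theorem~\ref{thm:main}}

Write $V=[n]$ and $\ov X=V\setminus X$. For a graph $H$, let $N_H(X)$ be the set of vertices with a neighbour in $X$, and let $e_H(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(H)$. Put
\[
\lambda=\log\frac D\delta+\frac1\delta\log\frac n\delta .
\]
Let $C_1$ be a large absolute constant and let $\lambda_0=1/(100C_1)$. The constant $C$ will be large in terms of $C_1$.

\begin{rem}\label{rem:sprinkle}
We expose $R$ in a bounded number of independent phases, each with edge probability $O(\lambda/n)$. If $pn^2\to\infty$, then $\GG(n,p)$ can be coupled so that it a.a.s.\ contains $pn^2/4$ independent uniformly random pairs of vertices. We will often reveal such pairs one at a time.
\end{rem}

\subsection{Case 1: $\lambda\ge\lambda_0$}

We use the following standard consequence of P\'osa's lemma (see \cite{Kri}).

\begin{lem}\label{lem:posa}
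Let $\Gamma$ be a connected non-Hamiltonian graph in which $|X\cup N_\Gamma(X)|\ge3|X|$ whenever $|X|\le k$. Then there are at least $k^2/2$ pairs whose addition to $\Gamma$ creates a Hamilton cycle or increases the length of a longest path.
\end{lem}

Let $K=D/\delta$ and $\theta=C_0(\log(2K)+\delta^{-1}\log n)$, for a large absolute constant $C_0$. Then $\theta\le C_0(\lambda+2)=O(\lambda)$. Let $R_1\in\GG(n,\theta/n)$ and $\Gamma=G\cup R_1$. We claim that a.a.s.\ $|X\cup N_\Gamma(X)|\ge3|X|$ whenever $|X|\le n/4$. This also makes $\Gamma$ connected, so by Lemma~\ref{lem:posa} a further $20n$ random pairs a.a.s.\ produce a Hamilton cycle.

Suppose that $|X|=x\le n/4$ and that $Y=X\cup N_\Gamma(X)$ has fewer than $3x$ vertices. Then $3x>\delta$. Choose $t=\lceil3x/\delta\rceil\le6x/\delta$ vertices of $Y$ independently at random. Each vertex of $X$ is adjacent in $G$ to one of them with probability at least $1-1/e$. So there are a set $Y'$ of at most $t$ vertices and a set $X_1\subseteq X\cap N_G(Y')$ of size $\lceil x/2\rceil$. Since $|N_G(Y')|\le6Kx$, the number of possibilities for $X_1$ is at most
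\[
n^{6x/\delta}(12eK)^x\le e^{\theta x/20}.
\]
For a fixed $X_1$, the probability that $|X_1\cup N_{R_1}(X_1)|<3x$ is at most
\[
\sum_{k\le3x}\binom nk\left(\frac{\theta|X_1|}n\right)^k\left(1-\frac\theta n\right)^{|X_1|n/4}
\le\left(\frac{e\theta}3\right)^{3x}e^{-\theta x/8}\le e^{-\theta x/10}.
\]
Summing over $x>\delta/3$, the claim fails with probability at most $ne^{-\theta\delta/60}=o(1)$.

\subsection{Case 2: $\lambda<\lambda_0$}

In this case $\delta\ge\lambda_0^{-1}\log(n/\delta)\to\infty$ and $D\le(1+2\lambda)\delta$.

A \emph{fractional matching} is an assignment of weights $w_e\ge0$ to the edges of a graph such that $w(v):=\sum_{e\ni v}w_e\le1$ for every vertex $v$. We write $w(v,X)$ for the total weight of the edges from $v$ to $X$.

\begin{defn}
A graph is \emph{$d$-balanced} if it has a fractional matching $w$ such that, for each vertex $v$, we have $w(v)\ge1-1/d$ and the edges at $v$ of weight greater than $1/d$ have total weight at most $1/8$.
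\end{defn}

Every $d$-regular graph is $d$-balanced. In Section~\ref{sec:balance} we show that $O(\lambda n)$ random edges a.a.s.\ make $G$ into a $(\delta/2)$-balanced graph. Theorem~\ref{thm:main} then follows from the next lemma, which we prove in Sections~\ref{sec:rotate}--\ref{sec:close}.

\begin{lem}\label{lem:balanced}
There is an absolute constant $C_2$ such that if $\Gamma$ is a $d$-balanced graph on $V$, where $2000\le d=o(n)$, and $p\ge C_2\log(n/d)/(nd)$, then $\Gamma\cup\GG(n,p)$ is a.a.s.\ Hamiltonian.
\end{lem}

\subsubsection{Balancing the host}\label{sec:balance}

We need a standard form of the max-flow min-cut theorem. Given capacities $c_{uv}\ge0$ on the pairs of vertices, write $c(X,Y)=\sum_{x\in X,\,y\in Y}c_{xy}$, where $c_{xx}=0$.

\begin{lem}\label{lem:flow}
The maximum of $\sum_vw(v)$, over fractional matchings with $w\le c$, equals
\[
n-\max_{A\cap B=\emptyset}\bigl(|A|-|B|-c(A,\ov B)\bigr).
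\]
If every capacity is $0$ or $1/2$, then the maximum is attained by some $w$ with values in $\{0,1/4,1/2\}$.
\end{lem}

\begin{proof}
Take two copies $v',v''$ of each vertex. Add arcs of capacity $1$ from a source to each $v'$ and from each $v''$ to a sink, and an arc $u'v''$ of capacity $c_{uv}$ for all $u\ne v$. A fractional matching gives a flow of value $\sum_vw(v)$. Conversely, a flow $f$ gives a fractional matching $w_{uv}=(f(u'v'')+f(v'u''))/2$ of the same value. The cuts have capacities $n-|A|+|B|+c(A,\ov B)$, for $A,B\subseteq V$. Replacing $(A,B)$ by $(A\setminus B,B\setminus A)$ does not increase this quantity, since $c(A\setminus B,A\cap B)\le c(A\cap B,\ov B)$. The last statement follows from the integrality of flows.
\end{proof}

Let $\rho=C_1\lambda\le1/100$, and note that $\rho n\to\infty$. Reveal $3\rho n$ random pairs, keeping each one that is disjoint from those already kept. A.a.s.\ we obtain $\rho n$ disjoint pairs, and they form a uniformly random matching of that size.

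\begin{lem}\label{lem:balance}
If $M$ is a uniformly random matching on $V$ with $\rho n$ edges, then a.a.s.\ $G\cup M$ is $(\delta/2)$-balanced.
\end{lem}

\begin{proof}
Give the edges of $M$ capacity $1/8$ and the other edges of $G$ capacity $2/\delta\le1/8$. It suffices to find a fractional matching within these capacities which has $w(v)=1$ for all $v$. If there is none, Lemma~\ref{lem:flow} gives disjoint sets $A,B$ with
\[
|A|-|B|>\max\left\{\frac2\delta\,e_G(A,\ov B),\ \frac18\,e_M(A,\ov B)\right\}.
\]
Call such a pair \emph{violating}, and write $a=|A|$. Counting the edges of $G$ at $A$ and at $B$ gives
\[
\delta|A|-e_G(A,\ov B)\le e_G(A,B)\le(1+2\lambda)\delta|B|-e_G(B,\ov A).
\]
Hence $\frac\delta2(|A|-|B|)+e_G(B,\ov A)\le2\lambda\delta a$, and so
\begin{equation}\label{eq:closed}
e_G(A,\ov B)\le2\lambda\delta a,\qquad e_G(B,\ov A)\le2\lambda\delta a,\qquad e_M(A,\ov B)\le32\lambda a .
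\end{equation}

There are too many pairs $(A,B)$ for a union bound. We therefore approximate them by neighbourhoods of small samples, in the manner of Sapozhenko \cite{Sap}. Let $W$ contain each vertex with probability $30/\delta$, independently of the other vertices and of $M$. For $A',B'\subseteq W$, put $\hat A=N_G(B')$ and $\hat B=N_G(A')$. Call $(A',B')$ \emph{admissible} if $B'\ne\emptyset$, $|\hat B|\le0.6n$ and $|\hat A|\ge\delta(|A'|+|B'|)/1200$. Let $\mathcal E$ be the event that for every admissible pair,
\begin{enumerate}
\item[(i)] at most $8\rho|\hat A|$ edges of $M$ meet $\hat A$, and
\item[(ii)] $M$ has at least $\rho|\hat A|/20$ edges $uv$ with $u\in\hat A$ and $v\notin\hat B$.
\end{enumerate}

We first check that $\mathcal E$ holds a.a.s. Fix $W$ and an admissible pair, and reveal the edges of $M$ one by one. Each meets $\hat A$ with conditional probability at most $3|\hat A|/n$. As long as the bound in (i) has not been exceeded, at least half of $\hat A$ is uncovered, so the next edge is of the kind counted in (ii) with conditional probability at least $|\hat A|/(10n)$. By Chernoff's inequality, (i) or (ii) fails with probability at most $2e^{-\rho|\hat A|/80}$. A.a.s.\ $|W|\le60n/\delta$, and then there are at most $(120n/\delta)^k$ pairs with $|A'|+|B'|=k$. Since $\rho\delta\ge C_1\log(n/\delta)$, the union bound gives $\Pr(\mathcal E)=1-o(1)$.

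Now fix any $M$ for which there is a violating pair $(A,B)$. We will show that $\mathcal E$ fails with probability at least $1/2$ over the choice of $W$, which proves the lemma. Take $A'=A\cap W$ and $B'=B\cap W$, and let $B_0$ be the set of vertices of $B$ that are matched by $M$ to $\hat A$. Note that $B_0$ depends only on $B'$, so it is independent of $A'$.

By \eqref{eq:closed}, all but $4\lambda a$ vertices of $A$ have at least $\delta/2$ neighbours in $B$, and each of these lies outside $\hat A$ with probability at most $e^{-15}$. The same holds with $A$ and $B$ exchanged. Also, by \eqref{eq:closed}, $|\hat A\setminus A|$ and $|\hat B\setminus B|$ each have expectation at most $60\lambda a$. By five applications of Markov's inequality, with probability at least $1/2$ we have
\begin{gather*}
|A'|+|B'|\le600a/\delta,\qquad|\hat A\setminus A|\le600\lambda a,\qquad|\hat B\setminus B|\le600\lambda a,\\
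|A\setminus\hat A|\le10(e^{-15}+4\lambda)a\le a/2,\qquad|B_0\setminus\hat B|\le10e^{-15}|B_0|+40\lambda a .
\end{gather*}
Since $|B|<n/2$, the pair $(A',B')$ is then admissible. Suppose that (i) and (ii) hold for it. Then $|B_0|\le16\rho|\hat A|$. Discarding the edges in (ii) that have $u\notin A$ or $v\in B$, we get
\[
e_M(A,\ov B)\ge\frac{\rho|\hat A|}{20}-160e^{-15}\rho|\hat A|-640\lambda a\ge\left(\frac{C_1}{50}-640\right)\lambda a .
\]
For large $C_1$ this contradicts \eqref{eq:closed}.
\end{proof}

\subsubsection{Moving the ends of a linear forest}\label{sec:rotate}

For the rest of Section 2, let $\Gamma$ and $d$ be as in Lemma~\ref{lem:balanced}, let $w$ be the corresponding fractional matching, and put $r=n/d\to\infty$.

By a \emph{linear forest} we mean a disjoint union of paths covering $V$. A path may be a single vertex, and the edges need not belong to $\Gamma$. In a linear forest $F$, the vertex $v$ carries $2-\deg_F(v)$ \emph{slots}, so each path carries exactly two. There are two basic operations.

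\begin{itemize}
\item A \emph{merge} adds an edge between two slots on different paths. Both slots disappear.
\item Suppose that $x$ carries a slot and that $y\ne x$ is not isolated in $F$. Choose an edge $ya\in F$ such that $x$ and $y$ lie in different components of $F-ya$. Replacing $ya$ by $xy$ gives another linear forest, in which the slot has moved from $x$ to $a$. This is a \emph{rotation} with \emph{pivot} $y$.
\end{itemize}

A suitable edge $ya$ always exists. If $x$ and $y$ are on the same path, take the edge at $y$ that leads towards $x$; otherwise take any edge at $y$. (If $xy\in F$, then $a=x$ and nothing changes.)

A \emph{position} $P$ is a linear forest in which every slot is marked as \emph{free} or \emph{frozen}. A position is \emph{reachable} from $P$ if it can be obtained by a sequence of rotations of free slots, each adding an edge of $\Gamma$. Let $U(P)$ be the set of vertices which carry a free slot in some reachable position. We say that $P$ is \emph{stuck} if no reachable position admits a merge that uses an edge of $\Gamma$ and at least one free slot.

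The next lemma adapts the key lemma of \cite{CDGHMM} to weighted graphs and to forests with arbitrary edges. The ideas of rotating several ends at once and of inducting on their number come from that paper.

\begin{lem}\label{lem:rotate}
If $P$ is stuck and has $j$ free slots, then $|U(P)|\ge dj/20$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $U=U(P)$, and suppose that $|U|<dj/20$. If $P'$ is obtained from a reachable position by freezing one or two of its free slots, then $P'$ is stuck and $U(P')\subseteq U$. By induction,
\begin{equation}\label{eq:freeze}
|U\setminus U(P')|<d/10 .
\end{equation}

Call a vertex $y$ \emph{crowded} if $w(y,U)>1/4$. Such a vertex has more than $d/8\ge d/10+1$ neighbours in $U$. We claim that there is then a reachable position with free slots at two distinct neighbours $x,x'$ of $y$, and also at $y$ itself if $y\in U$. Indeed, if $y\in U$, first bring a free slot to $y$ and freeze it. Next bring a free slot to a neighbour $x$ and freeze it. Finally bring a free slot to another neighbour $x'$. By \eqref{eq:freeze}, each step is possible.

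In this position $y$ carries no slot, for otherwise one of $x,x'$ would be on a different path from $y$ and could be merged with it. So \emph{no vertex of $U$ is crowded}. Moreover, $y$ has two forest edges, and either of them can be removed by a rotation. To see this, note that after deleting an edge $ya$, the component of $y$ is a path with $y$ as an end, so it contains at most one of $x,x'$. Hence both forest neighbours of $y$ lie in $U$.

For $y\notin U$, let $t(y)$ be the number of forest neighbours of $y$ in $U$. This is the same in all reachable positions: the edges at $y$ change only when $y$ is the pivot, and then one neighbour in $U$ is replaced by another. If $y$ has a $\Gamma$-neighbour $x\in U$, bring a free slot to $x$. Since $P$ is stuck, $y$ is not isolated, and a rotation with pivot $y$ shows that $t(y)\ge1$. We have also seen that $t(y)=2$ if $y$ is crowded. Therefore
\begin{equation}\label{eq:outside}
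w(y,U)\le t(y)/2\qquad\text{for all }y\notin U .
\end{equation}

It remains to consider the edges inside $U$. Let $F$ be the forest of $P$, let $f$ be the number of edges of $F[U]$, and let $I$ be the set of their endpoints. We claim that every edge $xy$ of $\Gamma[U]$ meets $I$. Suppose not, and take a shortest sequence of rotations that brings a free slot to $x$ or $y$, say to $x$. No rotation in this sequence moves a slot to or from $y$. Nor can $y$ be a pivot, because it has no forest neighbour in $U$. So $y$ still has no forest neighbour in $U$ at the end of the sequence. But $y$ is not isolated, as $P$ is stuck, and rotating the slot at $x$ with pivot $y$ moves it to a forest neighbour of $y$. This contradiction proves the claim.

Since no vertex of $I$ is crowded, the edges of $\Gamma[U]$ have total weight at most $|I|/4\le f/2$. Combining this with \eqref{eq:outside},
\[
\left(1-\frac1d\right)|U|\le\sum_{x\in U}w(x)\le f+\frac12\sum_{y\notin U}t(y)=\frac12\sum_{x\in U}\deg_F(x)\le|U|-\frac j2 .
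\]
So $|U|\ge dj/2$, a contradiction.
\end{proof}

In particular, consider a linear forest contained in $\Gamma$ with as few paths as possible, and declare all its slots free. This position is stuck, so by Lemma~\ref{lem:rotate} it has at most $20r$ slots and at most $10r$ paths.

\subsubsection{Giving each end a private neighbourhood}\label{sec:private}

Let $s=\lfloor d/2000\rfloor$, so that $s\ge d/4000$ and $s+1\le d/1000$.

\begin{lem}\label{lem:private}
A.a.s.\ the union of $\Gamma$ and $50r\log r$ random pairs contains a linear forest $F$ with the following properties. It has between $r$ and $10r$ paths, and none of them is a single vertex. If $Y$ is its set of ends, there are pairwise disjoint sets $N_y\subseteq N_\Gamma(y)\setminus Y$, for $y\in Y$, each of size $s$.
\end{lem}

\begin{proof}
We start with the position described above, in which all slots are free, and gradually eliminate the free slots. At all times there will be at most $20r$ slots, and the frozen slots will lie at distinct vertices. These vertices form a set $Y$, and they will have sets $N_y$ as in the statement. Let $Z=Y\cup\bigcup_{y\in Y}N_y$, so that $|Z|\le20r(s+1)\le n/50$.

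Call a vertex $v$ \emph{fresh} if $v\notin Z$ and $w(v,Z)\le1/4$. At most $5|Z|\le n/10$ vertices are not fresh. At a fresh vertex, the edges of weight at most $1/d$ that lead outside $Z$ have total weight at least $1-1/d-1/8-1/4\ge1/2$. So a fresh vertex has at least $d/2$ neighbours outside $Z$.

Suppose that the current position $P$ has $j\ge1$ free slots. If $P$ is not stuck, perform rotations and then a merge that uses a free slot. If the other slot in the merge is frozen, remove its vertex from $Y$ and discard the corresponding set. This decreases $j$.

If $P$ is stuck, then for each $x\in U(P)$ fix a reachable forest $F_x$ with a free slot at $x$. Call a pair $xy$ \emph{useful} if $x\in U(P)$, the vertex $y\ne x$ is not isolated in $F_x$, and all neighbours of $y$ in $F_x$ are fresh. For each $x\in U(P)$ these conditions exclude at most $1+10r+n/5\le n/2$ vertices $y$. By Lemma~\ref{lem:rotate} there are at least $djn/80$ useful pairs, so a random pair is useful with probability at least $j/(40r)$.

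Reveal random pairs until a useful pair $xy$ appears. Pass to $F_x$ and rotate the slot at $x$ with pivot $y$, using the new edge $xy$. The slot arrives at a fresh vertex $a$. Freeze it, add $a$ to $Y$, and choose $N_a\subseteq N_\Gamma(a)\setminus Z$. This also decreases $j$.

The total number of pairs revealed is stochastically dominated by a sum of independent geometric random variables with means $40r/j$, for $1\le j\le20r$. This sum has mean $(40+o(1))r\log r$ and variance $O(r^2)$. So a.a.s.\ we reach $j=0$ after at most $50r\log r$ pairs.

Finally, suppose that there are now fewer than $r$ paths. The forest has more than $n/2$ edges, and at most $n/5$ of them contain a vertex that is not fresh. Delete an edge whose endpoints are both fresh. Add these endpoints to $Y$ and choose their sets, which is possible since $2s+2\le d/2$. Repeat this until there are at least $r$ paths.
\end{proof}

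\subsubsection{Closing the cycle}\label{sec:close}

Fix $F$, $Y$ and the sets $N_y$ as in Lemma~\ref{lem:private}, and let $m$ be the number of paths of $F$. We will construct a random set $L$ of pairs such that $\Gamma\cup F\cup L$ is always Hamiltonian, and then apply Lemma~\ref{lem:spread}.

For each $y\in Y$, independently choose a uniformly random vertex $z_y\in N_y$. Go through the vertices $y\in Y$ in a fixed order, treating the original slot at $y$ as follows.
\begin{itemize}
\item If $z_y$ is not isolated in the current forest, rotate the slot with pivot $z_y$, and say that it is now \emph{charged} to $z_y$.
\item If $z_y$ is isolated, merge the slot with one of the two slots at $z_y$.
\end{itemize}
Let $F'\subseteq\Gamma\cup F$ be the resulting linear forest, and let $m'$ be its number of paths.

The vertices $z_y$ are distinct and lie outside $Y$, so none of them gains an edge before its own turn. It follows that a slot charged to $z_y$ lies at an $F$-neighbour of $z_y$. Every slot of $F'$ is charged, and different slots are charged to different vertices. Each merge destroys two slots and leaves behind one slot at $z_y$, which survives to the end. If there are $t$ merges, then $2m'=2m-2t\ge t$, and hence $m'\ge m/3\ge r/3$.

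There are $2^{m'-1}(m'-1)!$ ways to pair up the slots of $F'$ so that the corresponding edges close $F'$ into a Hamilton cycle. Choose one uniformly at random, and let $L$ be its set of $m'\le10r$ new edges. Given $F'$, any $k<m'$ prescribed pairs of slots are all used with probability at most
\[
\frac{(m'-k-1)!}{2^k(m'-1)!}\le\left(\frac e{2(m'-1)}\right)^k .
\]
For $k=m'$, the bound for $m'-1$ applies. Since $m'$ is large, in all cases the probability is at most $(3/m')^k\le(9/r)^k$.

Now consider a set $J=\{v_1v_2,\dots,v_{2k-1}v_{2k}\}$ of $k$ pairs, where the $v_i$ need not be distinct. If $J\subseteq L$, then $F'$ has distinct slots at $v_1,\dots,v_{2k}$ which are paired as in $J$. These slots are charged to distinct vertices $u_1,\dots,u_{2k}$, where $u_i$ is an $F$-neighbour of $v_i$, and the vertices $u_i$ determine the slots. There are at most $2^{2k}$ possible sequences $u_1,\dots,u_{2k}$. For each of them, the probability that all the $u_i$ are among the vertices $z_y$ is at most $s^{-2k}$. Therefore
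\[
\Pr(J\subseteq L)\le\left(\frac{36}{s^2r}\right)^k\le\left(\frac{10^9}{nd}\right)^k .
\]
Apply Lemma~\ref{lem:spread} with $\ell=10r$ and $\varepsilon=1/r$. It shows that a further phase of random edges, with edge probability $O(\log r/(nd))$, a.a.s.\ contains a possible value of $L$. By Remark~\ref{rem:sprinkle}, the pairs used in Lemma~\ref{lem:private} are supplied by a phase whose edge probability has the same order. This proves Lemma~\ref{lem:balanced}.

To finish Case 2, apply Lemma~\ref{lem:balanced} to $\Gamma=G\cup M$ with $d=\delta/2$, noting that $\log(n/d)/d=O(\lambda)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:dense}}

For a graph $H$, let $\pi(H)$ be the least number of disjoint paths of $H$ that cover its vertices. Let $h=\lceil\alpha n\rceil$, and split the random edges into independent phases $R_1\in\GG(n,c/n)$ and $R_2\in\GG(n,\varepsilon/n)$. We will show that a.a.s.\ $\pi(G\cup R_1)$ is at most a small multiple of $n$, and then use $R_2$ to join up the paths.

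\subsection{Covering with few paths}

For disjoint sets $A,B\subseteq V(H)$, define
\[
\operatorname{def}_H(A,B)=|A|-|B|-\tfrac12e_H(A,V(H)\setminus B),
\]
and let $\operatorname{def}(H)$ be the maximum of this quantity.

\begin{lem}\label{lem:def}
If $H$ has at most $\nu$ vertex-disjoint cycles, then $\operatorname{def}(H)\le\pi(H)\le\operatorname{def}(H)+2\nu$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:flow} with capacity $1/2$ on every edge of $H$. Putting weight $1/2$ on the edges of an optimal path cover gives $\sum_vw(v)=|V(H)|-\pi(H)$. This proves the first inequality.

For the second, take an optimal $w$ with values in $\{0,1/4,1/2\}$. Let $H_1$ and $H_2$ consist of the edges of weight $1/4$ and $1/2$ respectively. Then $e(H_2)+e(H_1)/2=|V(H)|-\operatorname{def}(H)$, and $\deg_{H_2}(v)+\lceil\deg_{H_1}(v)/2\rceil\le2$ for every $v$. In each component of $H_1$, join any vertices of odd degree to a dummy vertex, and take alternate edges of an Euler tour (starting at the dummy vertex, if there is one). In this way we can select at least half of the edges of the component, with at most $\lceil\deg_{H_1}(v)/2\rceil$ of them at each vertex $v$. The only exception is an Eulerian component with an odd number of edges, where we first discard one edge of the tour. There are at most $\nu$ such components.

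Together with $H_2$, the selected edges form a graph of maximum degree at most $2$ with at least $|V(H)|-\operatorname{def}(H)-\nu$ edges. Deleting one edge from each of its cycles gives the required path cover.
\end{proof}

\begin{lem}\label{lem:fewpaths}
For any fixed $\eta>0$, a.a.s.\ $\pi(G\cup R_1)\le3\eta n$.
\end{lem}

\begin{proof}
Let $S$ be a fixed set of $h$ vertices. If the complete bipartite graph with sides $S$ and $\ov S$ becomes Hamiltonian after adding $R_1$, then $\pi(R_1-S)\le h$. So this inequality holds with probability at least $\varepsilon$. Changing the edges at one vertex changes $\pi$ by at most $2$, so Azuma's inequality gives $\pi(R_1-S)\le h+2n^{2/3}$ with probability $1-o(1/n)$. For each vertex $v$, fix a set $S_v\subseteq N_G(v)$ of size $h$. Then a.a.s.
\begin{equation}\label{eq:Sv}
\pi(R_1-S_v)\le h+2n^{2/3}\qquad\text{for all }v .
\end{equation}

Form $G'$ by keeping each edge of $G$ independently with probability $100/(\eta^2n)$, and let $H=G'\cup R_1$. By Chernoff's inequality and a union bound over $4^n$ pairs of sets, a.a.s.\ $e_{G'}(X,Y)\ge2n$ whenever $e_G(X,Y)\ge\eta^2n^2$. The edges of $H$ appear independently, each with probability $O(1/n)$. So a.a.s.\ $H$ has at most $\sqrt n$ cycles of length at most $\log\log n$, and therefore only $o(n)$ vertex-disjoint cycles. By Lemma~\ref{lem:def}, it now suffices to show that $\operatorname{def}(H)\le2\eta n$.

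Suppose that $\operatorname{def}_H(A,B)>2\eta n$. Then $|A|>2\eta n$ and $e_H(A,\ov B)<2n$, so $e_G(A,\ov B)<\eta^2n^2$. Hence some $v\in A$ has $|S_v\setminus B|\le\eta n/2$. For this $v$ we have $|A\setminus S_v|\ge|A|-\eta n/2$ and $|B\setminus S_v|\le|B|-h+\eta n/2$. Applying Lemma~\ref{lem:def} to $R_1-S_v$ gives
\[
\pi(R_1-S_v)\ge\operatorname{def}_{R_1-S_v}(A\setminus S_v,B\setminus S_v)\ge\operatorname{def}_H(A,B)+h-\eta n>h+\eta n ,
\]
which contradicts \eqref{eq:Sv}.
\end{proof}

\subsection{Joining the paths}

The last step is a routine use of rotations.

\begin{lem}\label{lem:boost}
Let $\Gamma$ be a non-Hamiltonian graph on $V$ with minimum degree at least $h$. Then there are at least $h^2/8$ pairs whose addition decreases $\pi(\Gamma)$ or creates a Hamilton cycle.
\end{lem}

\begin{proof}
Take a linear forest in $\Gamma$ with $\pi(\Gamma)$ paths. By minimality, no such forest admits a merge along an edge of $\Gamma$. So any slot can be rotated with each of the at least $h$ neighbours of its vertex as the pivot. Every vertex has at most two forest neighbours, so these rotations move the slot to at least $h/2$ different vertices.

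Rotate one slot in this way. For each resulting location $u$, rotate a second slot in the same way. If $\pi(\Gamma)=1$, joining the two slots then creates a Hamilton cycle. If $\pi(\Gamma)\ge2$, choose the second slot on a different path from $u$. A pivot on the path of $u$ must be an interior vertex of that path, and for such a pivot we delete the edge leading away from $u$. The two slots then always end up on different paths, and joining them decreases $\pi(\Gamma)$. In both cases we obtain at least $(h/2)^2$ ordered pairs.
\end{proof}

Apply Lemma~\ref{lem:fewpaths} with $\eta=\varepsilon\alpha^2/100$, and then reveal $\varepsilon n/4$ random pairs from $R_2$, as in Remark~\ref{rem:sprinkle}. Until the graph becomes Hamiltonian, each of them is a pair as in Lemma~\ref{lem:boost} with conditional probability at least $\alpha^2/4$. At most $3\eta n$ such pairs are needed, and $3\eta<\varepsilon\alpha^2/20$. By Chernoff's inequality, $G\cup R_1\cup R_2$ is a.a.s.\ Hamiltonian. \qed

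\section{Concluding Remarks}

Lemma~\ref{lem:balanced} applies to more hosts than Theorem~\ref{thm:main} does, for instance to any graph with a $d$-regular spanning subgraph, whatever its other edges. Also, a $d$-balanced graph is $d'$-balanced for all $d'\le d$. Taking $d'=n/r$ with $r$ tending slowly to infinity, we see that a regular graph of linear degree becomes Hamiltonian after adding any number of random edges that tends to infinity.

Two natural questions are not settled here. The first concerns the constant in Theorem~\ref{thm:main} for regular hosts. A disjoint union of copies of $K_{d,d}$ requires $p\ge(1-o(1))\log(n/d)/(nd)$, because each side of each copy must meet a random edge. In view of Theorem~\ref{thm:dense}, it seems likely that this is the sharp threshold for the worst $d$-regular host. Our argument loses constant factors in both Lemma~\ref{lem:spread} and Lemma~\ref{lem:rotate}.

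The second is whether Theorem~\ref{thm:main} extends to the bounded-degree spanning trees of \cite{KKS}. The rotations we use depend on the fact that paths can be cut and reassembled in any order, and we have not found a substitute for general trees. Even for $d$-regular hosts, it would be interesting to decide whether $(n/d)(\log n)^{O(1)}$ random edges suffice.

\end{document}
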